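\documentclass{elsart}
\usepackage{amssymb, amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbf N}
\newcommand{\cc}{\mathcal C}
\newcommand{\oo}{\mathcal O}
\newcommand{\pp}{\mathcal P}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Peiffer Elements in Mal'tsev Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simplicial object $X$, let $\theta_I$ be the relation of having the same faces $d_i$, $i\in I$, and let $D_n\subseteq X_n$ be generated by the degenerate simplices. For groups and algebras, put $K_I=\bigcap_{i\in I}\ker d_i$. We establish three facts about boundaries.

\noindent A. \emph{In a regular Mal'tsev category with binary joins of subobjects, every simplicial object satisfies, for $n\geq 2$,
\[
d_n(\theta_{[n-1]}|_{D_n})=\bigvee\,[\theta_{I_1},\dots,\theta_{I_p}],
\]
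where the join runs over the partitions of $[n-1]=\{0,\dots,n-1\}$ into $p\geq2$ blocks and the brackets are Bulatov commutators. If $X_n$ is generated by degeneracies of $k$-simplices, blocks with at most $k$ elements suffice. In general no term can be omitted.}

\noindent B. \emph{In a semi-abelian category, the formula $d(\N_nX\cap D_n)=\bigvee[K_I,K_J]$, with binary Huq commutators, holds for all $X$ and $n$ if and only if the ``Smith is Huq'' condition holds.}

\noindent C. \emph{If $G$ is a simplicial group and $G_n$ is generated by degeneracies of $k$-simplices, $1\leq k<n$, then $d(\N_nG)$ is the product of the symmetric commutators of $K_{I_1},\dots,K_{I_p}$ over the partitions with $\max|I_j|\leq k<\min|I_j|+\max|I_j|$. In general no factor can be omitted.}

The first fact extends both theorems of Castiglioni and Ladra, on groups and on algebras over an operad, to all Mal'tsev varieties and all semi-abelian categories. The third has their formula ($k=n-1$) and Wu's formula ($k=1$) as its extreme cases.
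\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $G$ be a simplicial group and $K_I=\bigcap_{i\in I}\ker d_i$. The Moore complex $\N G$ has $\N_nG=K_{[n-1]}\subseteq G_n$, and its differential $d$ is induced by $d_n$. Let $D_n$ be the subgroup of $G_n$ generated by the degenerate elements. An observation of Brown and Loday \cite{BL} is that, when $G_2=D_2$, the boundaries in dimension one form the Peiffer subgroup:
\[
d(\N_2G)=[K_0,K_1].
\]

Formulas of this kind were found for $n\leq4$ by Arvasi and Porter \cite{AP} for commutative algebras, by Ak\c{c}a and Arvasi \cite{AA} for Lie algebras, and by Mutlu and Porter \cite{MP} for groups. Castiglioni and Ladra \cite{CL} treated all dimensions. When $G_n=D_n$, their formula is
\begin{equation}\label{CL}
d(\N_nG)=\prod_{I\cup J=[n-1]}[K_I,K_J]\qquad(I,J\neq\emptyset),
\end{equation}
and by a separate argument they obtained an analogue for algebras over an operad. The same product describes homotopy groups of certain colimits of classifying spaces \cite{EM}, and it has been applied to dimension subgroups \cite{IMW}. For Milnor's construction on the circle, which is generated in dimension one, Wu \cite{Wu} found a more precise answer: by \cite{LW}, it is a single symmetric commutator of $K_0,\dots,K_{n-1}$.

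Outside groups and algebras, the only results we know concern $n=2$. Pedicchio \cite{Pe} characterized internal groupoids in exact Mal'tsev categories by the vanishing of a commutator, and Duvieusart \cite{Du} constructed the fundamental groupoid in this setting. In semi-abelian categories the Brown--Loday formula depends on the ``Smith is Huq'' condition (SH) \cite{MV}, and when this fails a ternary commutator is needed \cite{HV}.

Our aim is to find the formula for every $n$ in regular Mal'tsev categories. These are exactly the regular categories in which all simplicial objects are Kan \cite{CKP}. We assume only that joins of subobjects exist, which is needed to state the result. Loops, quasigroups, groups with multiple operators and topological groups are all covered. The answer involves one higher commutator for each nontrivial partition of $[n-1]$, and we show that each of them is needed. We also follow the dependence on the dimension $k$ of the generators. For $1<k<n-1$ this appears to be new even for groups.

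The proofs in \cite{CL} decompose a simplex into Dold--Kan components, which is not possible without a zero. We compare $X_n$ instead with an object of cubes, on which the faces are replaced by commuting idempotents.

Section \ref{idem} contains three lemmas on equivalence relations and idempotents, and section \ref{comm} introduces the commutators. The main result, Theorem \ref{main}, is proved in section \ref{malcev}. In section \ref{semiab} we determine the semi-abelian categories in which \eqref{CL} is true (Theorem \ref{SH}). Section \ref{operads} deals with algebras over an operad, and shows that Theorem \ref{main} cannot be shortened. The optimal formula for groups, Theorem \ref{groups}, is the subject of section \ref{sgroups}.

\section{Idempotents in Mal'tsev categories}\label{idem}

Throughout, $\cc$ is a regular category in which any two subobjects of an object have a join, and which is \emph{Mal'tsev}: every reflexive relation is an equivalence relation. We use the following standard facts \cite{BB,CKP}. Equivalence relations on an object permute, so their join is their composite and they form a modular lattice. Direct images preserve joins of subobjects. The direct image $f(\eta)$ of an equivalence relation along a regular epimorphism is an equivalence relation. We write $\Eq(f)$ for the kernel pair of $f$, and $0$ for the equality relation. An object is \emph{generated} by finitely many subobjects if it is their join; two morphisms that agree on these subobjects are then equal.

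We argue with elements, an element of $A$ being a morphism $P\to A$. Witnesses for membership in a direct image or in a composite of relations exist after precomposing with a regular epimorphism $P'\to P$. Equality and membership in a subobject can be tested after such a replacement. Each proof needs finitely many replacements, and we make them without mention. In a variety, ordinary elements can be used.

\begin{lem}\label{lift}
Let $f:B\to A$ be a regular epimorphism and $\eta$ an equivalence relation on $B$. If $(fb,a)\in f(\eta)$, there is $b'$ with $(b,b')\in\eta$ and $fb'=a$.
\end{lem}
\begin{pf}
Take $(b_1,b_2)\in\eta$ with $fb_1=fb$ and $fb_2=a$. Then $(b,b_2)\in\Eq(f)\vee\eta$, and these two relations permute.
\end{pf}

The next lemma is a form of Moore's argument that a surjection of simplicial groups is a fibration. Note that $(b,eb)\in\Eq(e)$ for any idempotent $e$.

\begin{lem}\label{moore}
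Let $f:B\to A$ be a regular epimorphism. Suppose that $A$ and $B$ carry idempotent endomorphisms $e_1,\dots,e_m$ with $fe_i=e_if$, and that $e_ie_je_i=e_ie_j$ on $B$ for $i<j$. Then
\[
f\Big(\bigwedge_i\Eq(e_i)\Big)=\bigwedge_i\Eq(e_i).
\]
In particular, this holds if the idempotents commute.
\end{lem}
\begin{pf}
The inclusion $\leq$ is clear. For the other we use induction on $m$, the case $m=0$ being the surjectivity of $f\times f$. Let $(a,a')$ belong to the right side. It lifts to a pair $(b,b')$ in $\lambda=\bigwedge_{i<m}\Eq(e_i)$. Since $e_ie_m=e_ie_me_i$ and $e_ma=e_ma'$, we have $(e_mb,e_mb')\in\lambda\wedge\Eq(f)$. So $(b,b')\in\Eq(e_m)\vee(\lambda\wedge\Eq(f))$, and there is $b''$ with $(b,b'')\in\Eq(e_m)$ and $(b'',b')\in\lambda\wedge\Eq(f)$. The pair $(b,b'')$ lies in $\lambda\wedge\Eq(e_m)$ and lifts $(a,a')$.
\end{pf}

\begin{lem}\label{commuting}
Let $(\rho_j)_{j\in S}$ be a finite nonempty family of commuting idempotents on $B$. Put $\kappa_j=\Eq(\rho_j)$ and $\rho_S=\prod_j\rho_j$.
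\begin{itemize}
\item[(a)] $\Eq(\rho_S)=\bigvee_j\kappa_j$.
\item[(b)] If an equivalence relation $\alpha$ is preserved by every $\rho_j$, then $\alpha\wedge\bigvee_j\kappa_j=\bigvee_j(\alpha\wedge\kappa_j)$.
\item[(c)] Given elements $b_j$ with $\rho_i\rho_jb_i=\rho_i\rho_jb_j$ for all $i,j$, there is $w$ with $\rho_jw=\rho_jb_j$ for all $j$.
\end{itemize}
\end{lem}
\begin{pf}
For (a), note that $\kappa_j\leq\Eq(\rho_S)$ and that $(b,\rho_Sb)\in\bigvee_j\kappa_j$. Parts (b) and (c) are trivial if $|S|=1$. Otherwise write $S=S'\sqcup\{j\}$ and use induction.

(b) Let $\beta=\Eq(\rho_{S'})$. If $(x,z)\in\alpha\wedge\Eq(\rho_S)$, then $(\rho_jx,\rho_jz)\in\alpha\wedge\beta$. By modularity,
\[
(x,z)\in\alpha\wedge(\kappa_j\vee(\alpha\wedge\beta))=(\alpha\wedge\kappa_j)\vee(\alpha\wedge\beta),
\]
and the induction hypothesis applies to $\alpha\wedge\beta$. The opposite inclusion is clear.

(c) Let $w$ be a solution for $S'$, and $\lambda=\bigwedge_{i\in S'}\kappa_i$. For $i\in S'$ we have $\rho_i\rho_jw=\rho_j\rho_ib_i=\rho_i\rho_jb_j$, so $(\rho_jw,\rho_jb_j)\in\lambda$. Hence $(w,b_j)\in\lambda\vee\kappa_j$. Any $w'$ with $(w,w')\in\lambda$ and $(w',b_j)\in\kappa_j$ is a solution for $S$.
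\end{pf}

\section{Higher commutators}\label{comm}

Let $M$ be a finite nonempty set. A \emph{cube} in $A$ is a family $u=(u_S)_{S\subseteq M}$ of elements of $A$. Its \emph{top value} is $\tau(u)=u_M$. For $j\in M$, let $c_j(a,b)$ be the cube with value $b$ at the vertices $S\ni j$ and value $a$ at the others. The formula $(\rho_ju)_S=u_{S\setminus\{j\}}$ defines commuting idempotents on the object of cubes.

\begin{defn}
Let $(\alpha_j)_{j\in M}$ be equivalence relations on $A$. Write $\Delta(\alpha_j)_{j\in M}$ for the object of cubes generated by the $c_j(\alpha_j)$. It contains the constant cubes and is stable under each $\rho_j$. Let $\kappa_j$ be the kernel pair of $\rho_j$ on it. The \emph{commutator} of the family is the equivalence relation
\[
[\alpha_j]_{j\in M}=\tau\Big(\bigwedge_{j\in M}\kappa_j\Big).
\]
It consists of the pairs of top values of two cubes in $\Delta(\alpha_j)_{j\in M}$ that agree at all other vertices.
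\end{defn}

This definition is taken from Opr\v{s}al, who proved that in a Mal'tsev variety it gives the higher commutator of Bulatov \cite{Bu}; see \cite[Theorem 1.2]{Op}. A categorical ternary commutator was studied in \cite{SV}. Clearly the commutator is symmetric and monotone in its entries, and $[\alpha]=\alpha$.

\begin{prop}\label{props}
\begin{itemize}
\item[(a)] For $\emptyset\neq J\subseteq M$ we have $\tau(\bigwedge_{j\in J}\kappa_j)=[\alpha_j]_{j\in J}$. In particular, $\tau(\kappa_j)=\alpha_j$ and $[\alpha_j]_{j\in M}\leq\bigwedge_j\alpha_j$.
\item[(b)] If $f:A\to A'$ is a regular epimorphism, then $f([\alpha_j]_{j\in M})=[f(\alpha_j)]_{j\in M}$.
\end{itemize}
\end{prop}
\begin{pf}
(a) The restriction $u\mapsto(u_{S\cup(M\setminus J)})_{S\subseteq J}$ sends $c_j(a,b)$ to $c_j(a,b)$ if $j\in J$, and to a constant cube otherwise. So it is a regular epimorphism from $\Delta(\alpha_j)_{j\in M}$ to $\Delta(\alpha_j)_{j\in J}$. It preserves top values and commutes with $\rho_j$ for $j\in J$. Apply Lemma \ref{moore}.

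(b) Apply Lemma \ref{moore} to the regular epimorphism $\Delta(\alpha_j)\to\Delta(f(\alpha_j))$ induced by $f$.
\end{pf}

\section{Peiffer pairings in Mal'tsev categories}\label{malcev}

Let $X$ be a simplicial object of $\cc$. In each dimension put $\theta_i=\Eq(d_i)$ and $\theta_I=\bigwedge_{i\in I}\theta_i$. For a monotone map $\sigma:[m]\to[k]$, let $\sigma^*:X_k\to X_m$ be the induced operator. The objects
\[
X^{(k)}_m=\bigvee_{\sigma:[m]\to[k]}\sigma^*(X_k)
\]
form a simplicial subobject of $X$, which agrees with $X$ in dimensions $\leq k$. We have $X^{(n-1)}_n=D_n$, the join of the images of the degeneracies.

Fix $1\leq k<n$. Let $\pp$ be the set of nonempty subsets of $[n-1]$ with at most $k$ elements, and let $\Pi(n,k)$ be the set of partitions $\{I_1,\dots,I_p\}$ of $[n-1]$ with all blocks in $\pp$. Necessarily $p\geq2$.

Using the relations $\theta_I$ on $X_n$, form the object
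\[
B=\Delta(\theta_I)_{I\in\pp}.
\]
Its cubes have one direction for each $I\in\pp$, with idempotent $\rho_I$ and kernel pair $\kappa_I$. For $i\in[n-1]$ and $I\subseteq[n-1]$, put
\[
r_i=\prod_{J\in\pp,\ J\ni i}\rho_J,\qquad\eta_i=\Eq(r_i),\qquad\eta_I=\bigwedge_{i\in I}\eta_i.
\]

\begin{lem}\label{cubes}
We have $\tau(\eta_I)=\theta_I$ for $I\in\pp$, and
\[
\tau(\eta_{[n-1]})\leq\bigvee_{\Pi(n,k)}[\theta_{I_1},\dots,\theta_{I_p}].
\]
\end{lem}
\begin{pf}
By Lemma \ref{commuting}(a), $\eta_i=\bigvee_{J\ni i}\kappa_J$. So $\tau(\eta_i)=\bigvee_{J\ni i}\theta_J=\theta_i$, and $\tau(\eta_I)\leq\theta_I$. Since $\kappa_I\leq\eta_I$, also $\theta_I=\tau(\kappa_I)\leq\tau(\eta_I)$.

Any meet of relations $\eta_i$ and $\kappa_J$ is preserved by all the idempotents. We can therefore expand the factors of $\eta_0\wedge\dots\wedge\eta_{n-1}$ one at a time by Lemma \ref{commuting}(b). This shows that $\eta_{[n-1]}$ is a join of relations $\bigwedge_{J\in\mathcal J}\kappa_J$, where $\mathcal J\subseteq\pp$ covers $[n-1]$. Choose a minimal subcover $J_1,\dots,J_p$ of $\mathcal J$ and put $I_l=J_l\setminus(J_1\cup\dots\cup J_{l-1})$. These sets form a partition in $\Pi(n,k)$, and Proposition \ref{props}(a) gives
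\[
\tau\Big(\bigwedge_{J\in\mathcal J}\kappa_J\Big)\leq[\theta_{J_1},\dots,\theta_{J_p}]\leq[\theta_{I_1},\dots,\theta_{I_p}].
\]
\end{pf}

We now lift the degeneracies of $k$-simplices to $B$ in a coherent way. For $i\in[n-1]$, let $\eps_i:[n]\to[n]$ send $i$ to $i+1$ and fix the other points. Then $e_i=\eps_i^*=s_id_i$ is an idempotent on $X_n$ with $\Eq(e_i)=\theta_i$. If $i<j$, the image of $\eps_j\eps_i$ omits $i$, so
\begin{equation}\label{catalan}
\eps_i\eps_j\eps_i=\eps_j\eps_i\qquad(i<j).
\end{equation}

\begin{lem}\label{phi}
There are a regular epimorphism $x:P\to X_k$ and morphisms $\phi(\sigma):P\to B$, one for each monotone $\sigma:[n]\to[k]$, such that
\begin{equation}\label{coherent}
\tau\phi(\sigma)=\sigma^*x\qquad\text{and}\qquad r_i\phi(\sigma)=r_i\phi(\sigma\eps_i)\quad\text{for all }i\in[n-1].
\end{equation}
\end{lem}
\begin{pf}
We start with the element $x=1_{X_k}$. It remains a regular epimorphism after the finitely many replacements of its domain made below. We construct $\phi(\sigma)$ by descending induction on $\sum_t\sigma(t)$. Let
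\[
I=\{i\in[n-1]:\sigma(i)<\sigma(i+1)\},
\]
so that $|I|\leq k$. For $i\notin I$ we have $\sigma\eps_i=\sigma$, and the condition for $r_i$ is empty. If $I=\emptyset$, take for $\phi(\sigma)$ the constant cube $\sigma^*x$.

Suppose that $I\neq\emptyset$, so $I\in\pp$. Composing with an $\eps_j$ never decreases the values of a monotone map. So for $i\in I$, the map $\sigma\eps_i$ and its further composites with the $\eps_j$ have already been treated. For $i<j$ in $I$, equations \eqref{coherent} and \eqref{catalan} give
\[
r_ir_j\phi(\sigma\eps_i)=r_ir_j\phi(\sigma\eps_i\eps_j\eps_i)=r_ir_j\phi(\sigma\eps_j\eps_i)=r_ir_j\phi(\sigma\eps_j).
\]
By Lemma \ref{commuting}(c), there is $w\in B$ with $(w,\phi(\sigma\eps_i))\in\eta_i$ for all $i\in I$. Then $\tau w$ is $\theta_i$-related to $(\sigma\eps_i)^*x=e_i\sigma^*x$, and hence to $\sigma^*x$. Thus $(\tau w,\sigma^*x)\in\theta_I=\tau(\eta_I)$. Lemma \ref{lift} provides $\phi(\sigma)$ with $(w,\phi(\sigma))\in\eta_I$ and $\tau\phi(\sigma)=\sigma^*x$.
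\end{pf}

\begin{prop}\label{upstairs}
If $X_n=X_n^{(k)}$, then the following equality holds on $X_n$:
\[
\theta_{[n-1]}=\bigvee_{\Pi(n,k)}[\theta_{I_1},\dots,\theta_{I_p}].
\]
\end{prop}
\begin{pf}
The inclusion $\geq$ follows from Proposition \ref{props}(a). For the other, let $E$ be the finite set of monotone maps $[n]\to[n]$. Let $C\leq B^E$ be generated by the images of the morphisms
\[
\hat\phi(\sigma)=(\phi(\sigma\lambda))_{\lambda\in E}:P\to B^E.
\]
Define $e_i$ on $B^E$ by $(e_ic)_\lambda=c_{\eps_i\lambda}$. Then $e_i\hat\phi(\sigma)=\hat\phi(\sigma\eps_i)$. So the $e_i$ restrict to idempotents on $C$, and $e_ie_je_i=e_ie_j$ for $i<j$ by \eqref{catalan}.

Let $\Phi:C\to B$ be the projection at $\lambda=1$, and put $g=\tau\Phi$. Since $g\hat\phi(\sigma)=\sigma^*x$, the image of $g$ is $X_n^{(k)}=X_n$. We also have $ge_i=e_ig$ and $r_i\Phi e_i=r_i\Phi$, because by \eqref{coherent} these hold on each $\hat\phi(\sigma)$. The second identity shows that $\Phi$ maps $\Eq(e_i)$ into $\eta_i$. By Lemma \ref{moore},
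\[
\theta_{[n-1]}=g\Big(\bigwedge_{i}\Eq(e_i)\Big)\leq\tau(\eta_{[n-1]}),
\]
and Lemma \ref{cubes} concludes the proof.
\end{pf}

It remains to go down one dimension.

\begin{lem}\label{down}
For $\emptyset\neq I\subsetneq[n-1]$, the face $d_n$ maps the relation $\theta_I$ on $X_n$ onto the relation $\theta_I$ on $X_{n-1}$.
\end{lem}
\begin{pf}
Choose $h\in[n-1]\setminus I$. For $i\in I$, let $\eps'_i$ move $i$ one step towards $h$ and fix the other points. It acts on both $[n-1]$ and $[n]$, and commutes with the inclusion $[n-1]\subset[n]$. The induced idempotents $e'_i$ on $X_{n-1}$ and $X_n$ therefore commute with $d_n$. They equal $s_id_i$ or $s_{i-1}d_i$, so $\Eq(e'_i)=\theta_i$. List $I$ by non-increasing distance from $h$. If $i$ precedes $j$, then $\eps'_j(j)\neq i$, so the image of $\eps'_j\eps'_i$ omits $i$ and $e'_ie'_je'_i=e'_ie'_j$. Now apply Lemma \ref{moore} to the split epimorphism $d_n$.
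\end{pf}

\begin{thm}\label{main}
Let $\cc$ be a regular Mal'tsev category with binary joins of subobjects, $X$ a simplicial object of $\cc$, and $n\geq2$. The following equalities hold on $X_{n-1}$.
\begin{itemize}
\item[(a)] If $X_n=X_n^{(k)}$, where $1\leq k<n$, then
\[
d_n(\theta_{[n-1]})=\bigvee_{\Pi(n,k)}[\theta_{I_1},\dots,\theta_{I_p}].
\]
\item[(b)] With no hypothesis on $X$,
\[
d_n(\theta_{[n-1]}|_{D_n})=\bigvee_{\Pi(n,n-1)}[\theta_{I_1},\dots,\theta_{I_p}].
\]
\end{itemize}
\end{thm}
\begin{pf}
For (a), apply $d_n$ to the equality of Proposition \ref{upstairs}, and use Proposition \ref{props}(b) and Lemma \ref{down}. For (b), apply (a) to $X^{(n-1)}$.
\end{pf}

As a consequence, the characterization of internal groupoids in \cite{Pe}, which is the case $n=2$ below, extends to all dimensions.

\begin{cor}
Let $T$ be a simplicial object truncated in dimension $n-1\geq1$. It extends to a simplicial object $X$ with $\theta_{[m-1]}=0$ on $X_m$ for all $m\geq n$ if and only if $[\theta_{I_1},\dots,\theta_{I_p}]=0$ on $T_{n-1}$ for all partitions in $\Pi(n,n-1)$.
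\end{cor}
\begin{pf}
Necessity follows from Theorem \ref{main}(b). Conversely, let $Y$ be the coskeleton of $T$ and $X=Y^{(n-1)}$. For $m\geq n$, an $m$-simplex is determined by its $(n-1)$-dimensional faces. If $m>n$, each of these lies in one of the faces $d_0,\dots,d_{m-1}$. If $m=n$, two simplices related by $\theta_{[n-1]}$ also have the same last face, by Theorem \ref{main}.
\end{pf}

\section{Peiffer pairings in semi-abelian categories}\label{semiab}

In this section $\cc$ is semi-abelian \cite{BB}. Sending an equivalence relation to the class of zero is then a lattice isomorphism onto the normal subobjects, compatible with direct images along regular epimorphisms. Under it $\theta_I$ corresponds to $K_I$. If $K_1,\dots,K_p$ correspond to $\alpha_1,\dots,\alpha_p$, we write $\langle K_1,\dots,K_p\rangle$ for the normal subobject corresponding to $[\alpha_1,\dots,\alpha_p]$.

Recall from \cite{HV} that the cosmash product $L_1\diamond\dots\diamond L_p$ is the intersection of the kernels of the $p$ idempotents of $L_1+\dots+L_p$ that kill one summand and fix the others. If the $L_j$ are subobjects of $A$, its image in $A$ is the \emph{Higgins commutator} $[L_1,\dots,L_p]$. Higgins commutators are preserved by direct images. The \emph{Huq commutator} $[K,L]_A$ is the normal closure of $[K,L]$.

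\begin{lem}\label{higgins}
For normal subobjects $K_1,\dots,K_p$ of $A$,
\[
\langle K_1,\dots,K_p\rangle=[K_1,\dots,K_p]\vee[K_1,\dots,K_p,A].
\]
\end{lem}
\begin{pf}
Let $F=K_1+\dots+K_p+A$, and let $\rho_j$ kill the summand $K_j$. Map $F$ to $\Delta(\alpha_1,\dots,\alpha_p)$ by sending $y\in K_j$ to $c_j(0,y)$ and $A$ to the constant cubes. This morphism commutes with the $\rho_j$. It is a regular epimorphism, because $\alpha_j$ is generated by $0\times K_j$ and the diagonal. By Lemma \ref{moore}, $\langle K_1,\dots,K_p\rangle$ is the image in $A$ of $N=\bigcap_j\ker\rho_j\leq F$. The idempotent that kills $A$ restricts to $N$, where its image is $K_1\diamond\dots\diamond K_p$ and its kernel is $K_1\diamond\dots\diamond K_p\diamond A$. These two subobjects generate $N$.
\end{pf}

For $p=2$, the right side is the normalization of the Smith--Pedicchio commutator \cite{HV}. So the condition (SH) says that $[K,L]=0$ implies $\langle K,L\rangle=0$, for all normal subobjects $K,L$ of any object $A$. Passing to $A/[K,L]_A$, we see that it is equivalent to the identity $\langle K,L\rangle=[K,L]_A$.

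The next lemma is close to the theorem of Rodelo and Van der Linden \cite{RV} that, under (SH), binary commutators characterize higher central extensions.

\begin{lem}\label{binary}
Assume (SH). Let $\alpha_1,\dots,\alpha_p$, $p\geq2$, be equivalence relations on $A$, and put $\alpha_I=\bigwedge_{i\in I}\alpha_i$. Then
\[
[\alpha_1,\dots,\alpha_p]\leq\bigvee[\alpha_I,\alpha_J],
\]
where $\{I,J\}$ runs over the partitions of $\{1,\dots,p\}$ into two blocks.
\end{lem}
\begin{pf}
We use induction on $p$, and may suppose $p\geq3$. The right side is contained in every $\alpha_i$, so the quotient by it preserves the meets $\alpha_I$. By Proposition \ref{props}(b), we may thus assume that all the $[\alpha_I,\alpha_J]$ vanish. We write squares by rows, so that $c_1(a,b)=(a,b;a,b)$ and $c_2(a,b)=(a,a;b,b)$.

Regard $R=\alpha_p$ as an object, with projections $q_0,q_1:R\to A$. Let $Q=\{1,\dots,p-1\}$, and put $\alpha'_i=q_0^{-1}(\alpha_i)\wedge q_1^{-1}(\alpha_i)$ for $i\in Q$. Read by rows, $\nu=\Delta(\alpha_p,\alpha_Q)$ is a reflexive relation on $R$, hence an equivalence relation. Comparing a square $(z,a;z,b)\in\nu$ with $(z,a;z,a)$ and using $[\alpha_p,\alpha_Q]=0$, we get
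\begin{equation}\label{nu}
(z,a;z,b)\in\nu\quad\Longrightarrow\quad a=b.
\end{equation}

We claim that $[\alpha'_I,\alpha'_J]\leq\nu$ for every partition $\{I,J\}$ of $Q$. Let $L_I\leq A$ and $L'_I\leq R$ be the normal subobjects corresponding to $\alpha_I$ and $\alpha'_I$. Then $L'_I=R\wedge(L_I\times L_I)$ is contained in $\alpha_{I\cup\{p\}}$. For $s,t\in\{0,1\}$, let $f_{st}:L'_I+L'_J\to A$ be $q_s$ on the first summand and $q_t$ on the second, and let $\rho$ be the idempotent that kills the second summand. The morphism
\[
(f_{0t}\rho,\,f_{1t}\rho;\,f_{0t},\,f_{1t}):L'_I+L'_J\to A^4
\]
sends $y\in L'_I$ to $c_1(y)$ and $y\in L'_J$ to $c_2(0,q_ty)$. So it takes values in $\Delta(\alpha_{I\cup\{p\}},\alpha_J)$.

At $w\in L'_I\diamond L'_J$ its value is $(0,0;f_{0t}w,f_{1t}w)$. In particular $f_{0t}w\in L_J$, and we can compare this square with $c_2(0,f_{0t}w)$. Since $[\alpha_{I\cup\{p\}},\alpha_J]=0$, we get $f_{0t}w=f_{1t}w$. Symmetrically, $f_{s0}w=f_{s1}w\in L_I$. Hence the image $(f_{00}w,f_{11}w)$ of $w$ in $R$ has the form $(a,a)$ with $a\in L_Q$, and so it is $\nu$-related to zero. Thus $[L'_I,L'_J]$ lies in the normal subobject corresponding to $\nu$. The claim follows from (SH).

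By induction, $[\alpha'_1,\dots,\alpha'_{p-1}]\leq\nu$. Pair the vertices of a $p$-dimensional cube along the last direction. As is seen on generators, this embeds $\Delta(\alpha_1,\dots,\alpha_p)$ in $\Delta(\alpha'_1,\dots,\alpha'_{p-1})$. So $(a,b)\in[\alpha_1,\dots,\alpha_p]$ gives a pair $((z,a),(z,b))$ in $[\alpha'_1,\dots,\alpha'_{p-1}]$, and $a=b$ by \eqref{nu}.
\end{pf}

\begin{thm}\label{SH}
Let $\cc$ be semi-abelian. For every simplicial object $X$ and every $n\geq2$,
\begin{equation}\label{semi}
d(\N_nX\cap D_n)=\bigvee_{\Pi(n,n-1)}\big([K_{I_1},\dots,K_{I_p}]\vee[K_{I_1},\dots,K_{I_p},X_{n-1}]\big).
\end{equation}
If $X_n=X_n^{(k)}$, the join can be restricted to $\Pi(n,k)$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $\cc$ satisfies (SH);
\item[(ii)] for all $X$ and $n\geq2$, $d(\N_nX\cap D_n)=\bigvee[K_I,K_J]_{X_{n-1}}$, where $\{I,J\}$ runs over the partitions of $[n-1]$ into two blocks;
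\item[(iii)] $d(\N_2X)=[K_0,K_1]_{X_1}$ whenever $X_2=D_2$.
\end{itemize}
\end{thm}
\begin{pf}
The first two statements follow from Theorem \ref{main} and Lemma \ref{higgins}. Lemma \ref{binary}, applied to $\theta_{I_1},\dots,\theta_{I_p}$, shows that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). Let $K,L$ be normal in $A$, with relations $\alpha,\beta$, and suppose that $[K,L]=0$. Consider the reflexive graph with $T_0=A$ and
\[
T_1=\{(a,b,c):(a,b)\in\alpha,\ (b,c)\in\beta\},
\]
where $d_0$ and $d_1$ are the first and last projections and $s_0$ is the diagonal. Let $Y$ be its coskeleton and $X=Y^{(1)}$. By (iii) and \eqref{semi}, $\langle K_0,K_1\rangle=[K_0,K_1]_{T_1}$. The middle projection $f:T_1\to A$ is a split epimorphism with $f(\theta_0)=\alpha$ and $f(\theta_1)=\beta$. It kills $[K_0,K_1]$, and hence also its normal closure. So $\langle K,L\rangle=f\langle K_0,K_1\rangle=0$.
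\end{pf}

The implication from (iii) to (i) is essentially contained in \cite{MV}.

\section{Algebras over an operad}\label{operads}

Let $\oo$ be an operad in abelian groups, and let $\gamma$ denote its action on an algebra $A$. The $\oo$-algebras form a Mal'tsev variety, in which congruences correspond to ideals. We again write $\langle K_1,\dots,K_p\rangle$ for the ideal corresponding to the commutator. For $S\subseteq M=\{1,\dots,p\}$, let $t_S(a)$ be the cube with value $a$ at the vertices containing $S$, and zero at the others.

\begin{lem}\label{ideals}
For ideals $K_1,\dots,K_p$ of $A$,
\[
\langle K_1,\dots,K_p\rangle=\sum_{q\geq0}\gamma(\oo(p+q)\otimes K_1\otimes\dots\otimes K_p\otimes A^{\otimes q}).
\]
\end{lem}
\begin{pf}
Let $H_S$ be the right side for the subfamily $(K_j)_{j\in S}$, with $H_\emptyset=A$. The algebra $\Delta$ is generated by $t_\emptyset(A)$ and the $t_{\{j\}}(K_j)$. By multilinearity,
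\[
\gamma(o\otimes t_{S_1}(a_1)\otimes\dots\otimes t_{S_m}(a_m))=t_{S_1\cup\dots\cup S_m}\big(\gamma(o\otimes a_1\otimes\dots\otimes a_m)\big).
\]
Hence $\Delta=\sum_St_S(H_S)$. Every cube is uniquely of the form $\sum_St_S(a_S)$. So the cubes in $\Delta$ that vanish outside the top vertex are those in $t_M(H_M)$.
\end{pf}

With this lemma, Theorem \ref{main} says that if $A$ is a simplicial $\oo$-algebra with $A_n=A_n^{(k)}$, then
\[
d(\N_nA)=\sum_{\Pi(n,k)}\ \sum_{q\geq0}\gamma(\oo(p+q)\otimes K_{I_1}\otimes\dots\otimes K_{I_p}\otimes A_{n-1}^{\otimes q}).
\]
For $k=n-1$ this is the operadic formula of \cite{CL}, with the arguments in $A_{n-1}=K_\emptyset$ made explicit.

We now show that the index set is optimal. For $q\geq1$, let $V(q)_m$ be the free abelian group with basis $v_S$, where $S\subseteq[m]$ and $|S|=q$. For a monotone map $\lambda$, put $\lambda^*v_S=\sum v_T$, summed over the $q$-element sets $T$ with $\lambda(T)=S$. This defines a simplicial abelian group; compare the exterior powers in \cite{CL}. The face $d_i$ kills $v_S$ if $i\in S$, and sends the other basis elements to distinct basis elements. Hence $\N_mV(q)=0$ for $m>q$, and the Dold--Kan decomposition gives $V(q)=V(q)^{(k)}$ for $k\geq q$.

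\begin{prop}\label{sharp}
Let $\{I_1,\dots,I_p\}\in\Pi(n,k)$, and let $\oo$ be the free operad on one $p$-ary operation $\mu$. There is a simplicial $\oo$-algebra $A=A^{(k)}$ such that, in $A_{n-1}$, the ideal $\langle K_{I_1},\dots,K_{I_p}\rangle$ is not contained in the sum of the ideals $\langle K_{J_1},\dots,K_{J_r}\rangle$ given by all other covers of $[n-1]$ by $r\geq2$ nonempty sets.
\end{prop}
\begin{pf}
Put $V_j=V(|I_j|)$ and, dimensionwise,
\[
A=V_1\oplus\dots\oplus V_p\oplus(V_1\otimes\dots\otimes V_p),\qquad\mu(a_1,\dots,a_p)=\mathrm{pr}_1a_1\otimes\dots\otimes\mathrm{pr}_pa_p,
\]
where $\mathrm{pr}_j$ is the projection onto $V_j$. The $V_j$ generate $A$, so $A=A^{(k)}$. All composites of $\mu$ with itself vanish. By Lemma \ref{ideals}, $\langle K_{J_1},\dots,K_{J_r}\rangle$ is therefore spanned by the basis tensors $v_{S_1}\otimes\dots\otimes v_{S_p}$ for which there is an injection $b$ with $J_l\subseteq S_{b(l)}$ for all $l$. Suppose that $v_{I_1}\otimes\dots\otimes v_{I_p}$ is one of them. Since the $J_l$ cover $[n-1]$ and the $I_j$ are disjoint and nonempty, $b$ is a bijection and $J_l=I_{b(l)}$. So this tensor belongs to the term of the given partition, and not to the sum of the others.
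\end{pf}

In particular, the number of terms needed in Theorem \ref{main}(b) is one less than the $n$-th Bell number. For $n\geq3$, the binary commutators $[\theta_I,\theta_J]$ do not suffice.

\begin{rem}
If $\oo$ is generated by operations of arity at most $r$, where $r\geq2$, then only partitions with at most $r$ blocks are needed for $k=n-1$. To see this, write an operation as a sum of trees of generators, and mark the inputs taken from $K_{I_1},\dots,K_{I_p}$. In each tree, take the vertex nearest to the root at which the marked inputs lie in different branches. Its output lies in an ideal $\langle K_{J_1},\dots,K_{J_s}\rangle$, where $2\leq s\leq r$ and the $J_l$ are unions of blocks that partition $[n-1]$. For $r=2$ we obtain the formulas for commutative and Lie algebras.
\end{rem}

\section{Peiffer pairings in simplicial groups}\label{sgroups}

For normal subgroups $K_1,\dots,K_p$ of a group $G$, the \emph{symmetric commutator} is
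\[
[K_1,\dots,K_p]_\Sigma=\prod_{\sigma\in\Sigma_p}[\dots[[K_{\sigma(1)},K_{\sigma(2)}],K_{\sigma(3)}],\dots,K_{\sigma(p)}].
\]
The following lemma is known; see \cite{Ma} and \cite[Theorem 1.2]{LW}. We include a short proof.

\begin{lem}\label{symm}
We have $\langle K_1,\dots,K_p\rangle=[K_1,\dots,K_p]_\Sigma$, and the product can be restricted to the permutations with $\sigma(1)=1$.
\end{lem}
\begin{pf}
Define $t_S$ as in section \ref{operads}, with $1$ in place of $0$. Then $[t_S(g),t_T(h)]=t_{S\cup T}[g,h]$, and $\Delta$ is generated by $t_\emptyset(G)$ and the $t_{\{j\}}(K_j)$. For $1\in S\subseteq M$, define normal subgroups by
\[
L_{\{1\}}=K_1,\qquad L_S=\prod_{j\in S\setminus\{1\}}[L_{S\setminus\{j\}},K_j].
\]
Then $L_M$ is the restricted product, and $t_S(L_S)\leq\Delta$ by induction on $|S|$.

Let $Q_m$ be generated by the $t_S(L_S)$ with $|S|\geq m$. We have $[L_S,K_j]\leq L_{S\cup\{j\}}$ for all $j$. Conjugating by the generators of $\Delta$, we see that $Q_{m+1}$ is normal in $\Delta$, and so is $t_S(L_S)Q_{m+1}$ for $|S|=m$. Thus
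\[
Q_m=\Big(\prod_{|S|=m}t_S(L_S)\Big)Q_{m+1}.
\]
So an element of $Q_m$ which is trivial at the vertices of size $m$ belongs to $Q_{m+1}$.

The idempotent $\rho_1$ kills $t_{\{1\}}(K_1)$ and fixes the other generators. Its kernel is therefore the normal closure of $t_{\{1\}}(K_1)$, which lies in $Q_1$. A cube in $\Delta$ that is trivial outside the top vertex lies in this kernel, hence in $Q_1$, and hence in $Q_p=t_M(L_M)$. This proves $\langle K_1,\dots,K_p\rangle=L_M$. As the left side is symmetric, it equals the full product too.
\end{pf}

Let $\Pi^*(n,k)$ be the set of partitions $\{I_1,\dots,I_p\}$ of $[n-1]$ such that
\[
\max_j|I_j|\ \leq\ k\ <\ \min_j|I_j|+\max_j|I_j|.
\]

\begin{lem}\label{sharpgroups}
Let $\{I_1,\dots,I_p\}\in\Pi^*(n,k)$. There is a simplicial group $G=G^{(k)}$ such that, in $G_{n-1}$, the subgroup $[K_{I_1},\dots,K_{I_p}]_\Sigma$ is not contained in the product of the symmetric commutators given by the other partitions in $\Pi(n,k)$.
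\end{lem}
\begin{pf}
Let $I_1$ be a largest block, so that $|I_1|+|I_j|>k$ for $j\geq2$. Put $V_j=V(|I_j|)$, and make $\Z\oplus V_j$ a simplicial ring by $V_j^2=0$. Define
\[
R=\bigotimes_{j\geq2}(\Z\oplus V_j),\qquad W=V_1\otimes R,\qquad U=\bigoplus_{j\geq2}V_j.
\]
Let $(u_j)\in U$ act on $W$ as multiplication by $\prod_j(1+u_j)$, and put $G=W\rtimes U$. Commutators with elements of $V_j$ are given, up to sign, by multiplication. So $V_1,\dots,V_p$ generate $G$, and $G=G^{(k)}$.

We work in dimension $n-1$. The group $W$ has a basis of monomials in the $v_S$. Each monomial has one factor from $V_1$ and at most one from each other $V_j$. Its \emph{support} is the union of the sets $S$ involved. We have $K_J=W_J\rtimes U_J$, where $W_J$ and $U_J$ are spanned by the basis elements whose support contains $J$. Let $\mathfrak a_J$ be the ideal of $R$ generated by $U_J$. Then
\[
[K_J,K_{J'}]\leq W_J\mathfrak a_{J'}+W_{J'}\mathfrak a_J,\qquad[W',K_J]\leq W'\mathfrak a_J
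\]
for every $R$-submodule $W'$ of $W$. Consequently
\[
[K_{J_1},\dots,K_{J_r}]_\Sigma\leq\sum_{a=1}^rW_{J_a}\prod_{l\neq a}\mathfrak a_{J_l},
\]
and each summand on the right is spanned by monomials.

The monomial $z=v_{I_1}v_{I_2}\cdots v_{I_p}$ belongs to $[K_{I_1},\dots,K_{I_p}]_\Sigma$. Suppose that it lies in the $a$-th summand for a partition $\{J_1,\dots,J_r\}\in\Pi(n,k)$. Then there are distinct indices $b(l)\geq2$, for $l\neq a$, with $J_l\subseteq I_{b(l)}$, while $J_a$ lies in the union of the remaining blocks. Since the $J_l$ cover $[n-1]$, all these inclusions are equalities. In particular $J_a\supseteq I_1$, and $|J_a|\leq k$ forces $J_a=I_1$. So the two partitions coincide. It follows that $z$ is not in the product of the other terms.
\end{pf}

\begin{thm}\label{groups}
Let $G$ be a simplicial group with $G_n=G_n^{(k)}$, where $1\leq k<n$. Then
\[
d(\N_nG)=\prod_{\Pi^*(n,k)}[K_{I_1},\dots,K_{I_p}]_\Sigma,
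\]
and so $\pi_{n-1}G$ is the quotient of $K_0\cap\dots\cap K_{n-1}$ by this product. For every $n$ and $k$, the formula becomes false if any factor is omitted.
\end{thm}
\begin{pf}
Theorem \ref{main} and Lemma \ref{symm} give the formula with $\Pi(n,k)$ as index set. Take a partition in $\Pi(n,k)\setminus\Pi^*(n,k)$, and let $I_1$ be a smallest block. Then $|I_1\cup I_j|\leq k$ for all $j\geq2$. By Lemma \ref{symm}, its factor is a product of iterated commutators that begin with some $[K_{I_1},K_{I_j}]\leq K_{I_1\cup I_j}$. Each of these lies in the factor of the partition obtained by merging $I_1$ and $I_j$, which is again in $\Pi(n,k)$. By induction on the number of blocks, the factors indexed by $\Pi^*(n,k)$ generate the whole product. The last statement is Lemma \ref{sharpgroups}.
\end{pf}

The set $\Pi^*(n,n-1)$ consists of the $2^{n-1}-1$ partitions into two blocks, so we recover \eqref{CL} in irredundant form. The set $\Pi^*(n,1)$ contains only the partition into singletons, which gives Wu's formula $d(\N_nG)=[K_0,\dots,K_{n-1}]_\Sigma$. The first intermediate case is $n=4$, $k=2$. It has three factors with block sizes $(2,2)$ and six with block sizes $(2,1,1)$.

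\begin{rem}
In \eqref{CL}, $D_n$ must be the subgroup generated by the degenerate elements. The normal closure, which appears in some statements of the preprint version of \cite{CL}, is not enough. Take $G=(V(n)\otimes\Z/3)\rtimes\{\pm1\}$, with the sign action. The normal closure of $\{\pm1\}$ is all of $G_n$, and $d(\N_nG)=\Z/3$. But $K_I=\Z/3$ in $G_{n-1}$ for every nonempty $I$, so all the commutators vanish.
\end{rem}

\end{document}
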